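\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{fact}[theo]{Fact}
\newtheorem{rem}[theo]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\mtf}{\mathcal{N}}
\newcommand{\fk}{\mathfrak}
\newcommand{\eps}{\varepsilon}
\newcommand{\inv}{^{-1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\st}{st}

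\begin{document}

\title[Definable approximate groups]{A Jordan-Chevalley decomposition and Pillay's conjecture for definable approximate groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We describe, up to commensurability, all approximate subgroups definable in an o-minimal expansion of a real closed field. Equivalently, we determine which connected locally definable groups $U$ contain a definable generic set, settling a question of Baro, Eleftheriou and Peterzil. Modulo its maximal normal definable torsion-free subgroup, such a group is a central product $SC$. Here $S$ is ind-definable semisimple, and $C$ is generated by a definably compact set and has only finite eigenvalues in its adjoint representation.

For groups like $C$ we prove Pillay's conjecture and compact domination. In general, $U^{00}$ exists exactly when the center of $S$ lies in a definable set, and then $U/U^{00}$ is a Lie group. In particular, every definable approximate subgroup of a linear group has a Lie model.
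\end{abstract}

\maketitle

\section{Introduction}

A definably compact group in a saturated o-minimal structure is a real Lie group up to infinitesimals. This was conjectured by Pillay, and the precise statement combines the work of several authors \cite{BOPP, EO, HPP1, HP, HPP2}.

\begin{fact}\label{fact:pillay}
A definably compact group $G$ has a smallest type-definable subgroup of small index $G^{00}$. This subgroup is torsion-free, and $G/G^{00}$ with the logic topology is a Lie group of dimension $\dim G$. Moreover, $G$ is \emph{compactly dominated}: for every definable $Y\subseteq G$, the cosets of $G^{00}$ that meet both $Y$ and its complement form a set of Haar measure zero.
\end{fact}

Without compactness, the structure of a definably connected group is given by Conversano's Jordan-Chevalley decomposition $G=NTS$ \cite{Con}. Here $N=\mtf(G)$ is the maximal normal definable torsion-free subgroup, $T$ is abelian, and $S$ is a Levi subgroup centralizing $T$. The factor $S$ is generated by a definable set but need not be definable, so even the study of definable groups leads to \emph{locally definable} ones, that is, to countable directed unions of definable sets with a group law definable on each piece.

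This paper extends both results from definable groups to definable approximate groups. A symmetric set $X\ni 1$ is an \emph{approximate subgroup} if finitely many left translates of $X$ cover $X^2$. Two sets are \emph{commensurable} if each is covered by finitely many left translates of the other. A definable subset of a locally definable group $U$ is \emph{generic} if countably many of its left translates cover $U$.

A definable symmetric $X\ni1$ is an approximate subgroup exactly when it is generic in $\la X\ra$, and it is then commensurable with every generic subset of the identity component $\la X\ra^0$. Classifying definable approximate subgroups therefore means describing the connected locally definable groups that have a generic set. We say that $X$ has a \emph{Lie model} if $\la X\ra^{00}$ exists and the quotient by it is a Lie group.

Most earlier work concerns abelian groups. Eleftheriou and Peterzil \cite{EP} showed that a connected abelian group with a generic set covers a definable group, and conjectured that every definably generated one has a generic set. The conjecture was reduced to a convexity property in \cite{BEM} and proved for subgroups of semialgebraic groups in \cite{BEP}. For non-abelian groups the reduction to definable groups is not available, since a group with a generic set need not cover a definable one \cite{BEM}. It is known that every locally definable group has \emph{some} subgroup of full dimension with a generic set \cite[Prop.~7.8]{HPP1}. Baro, Eleftheriou and Peterzil ask in \cite[\S1.2]{BEP} whether every definably generated group has one.

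The general theory of approximate groups does not decide these matters. The Lie models of \cite{Hr12, BGT} require an invariant measure, and without one there are only quasi-homomorphisms to Lie groups \cite{Hr20}.

The question of \cite{BEP} has a negative answer, for a simple reason. Write $R$ for the underlying field, and call an element of $R$ or $R(i)$ \emph{finite} if its modulus is at most some natural number.

\begin{ex}\label{ex:affine}
Let $G=R\rtimes R_{>0}$, with $(b,a)(b',a')=(b+ab',aa')$, and let $t>0$ be infinite. Set $X_n=[-t^n,t^n]\times[t^{-n},t^n]$. The union $U$ of the $X_n$ is the connected subgroup generated by $X_1$. A left translate of $X_n$ meets $R\times\{1\}$ in a set of diameter at most $2t^{2n}$. Hence finitely many of them cannot cover $[0,t^{2n+1}]\times\{1\}$, and $U$ has no generic set.
\end{ex}

In this example conjugation stretches the Lie algebra by an infinite factor.

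\begin{dfn}
A locally definable group $U$ has \emph{finite spectrum} if all eigenvalues of $\Ad(g)$ are finite, for every $g\in U$.
\end{dfn}

Our first theorem says that, for groups generated by a definably compact set, such stretching is the only obstruction, and that in its absence all of Fact~\ref{fact:pillay} remains true.

\begin{theo}\label{theo:compact}
Let $U$ be a connected locally definable group generated by a definably compact set. The following are equivalent:
\begin{enumerate}[(i)]
\item $U$ has a generic set;
\item $U$ has finite spectrum;
\item $U^{00}$ exists.
\end{enumerate}
If they hold, then $U^{00}$ is torsion-free, $U/U^{00}$ is a connected Lie group of dimension $\dim U$, and $U$ is compactly dominated.
\end{theo}

The Lie group may now be non-compact and non-abelian. For instance, the matrices in $\SL_2(R)$ with finite entries give $\SL_2(\R)$.

Following \cite{CP2}, call a connected locally definable group $S$ \emph{ind-definable semisimple} if it is perfect, $S/Z(S)$ is a definable semisimple group, and $Z(S)$ meets every definable subset of $S$ in a finite set. It is \emph{without compact factors} if $S/Z(S)$ is a direct product, possibly empty, of definably simple groups that are not definably compact. As in the definable case, $U$ has a maximal normal definable torsion-free subgroup $\mtf(U)$.

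\begin{theo}\label{theo:decomposition}
A connected locally definable group $U$ has a generic set if and only if
\[
U/\mtf(U)=SC,
\]
where $S$ is an ind-definable semisimple subgroup without compact factors, $C$ is the identity component of the centralizer of $S$, and $C$ is generated by a definably compact set and has finite spectrum.
\end{theo}

When $U$ is definable, $C$ collects the torus and the compact simple factors of Conversano's decomposition. The center of $S$ decides whether there is a Lie model.

\begin{theo}\label{theo:model}
Let $U$ be a connected locally definable group. Then $U^{00}$ exists if and only if $U$ has a generic set and, in the decomposition above, $Z(S)$ is contained in a definable subset of $U/\mtf(U)$.

In that case $U/U^{00}$ is a quotient of $C/C^{00}$ by a compact central subgroup. It is a connected Lie group of dimension at most $\dim U$, with equality if and only if $U$ is generated by a definably compact set.
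\end{theo}

\begin{cor}\label{cor:approx}
Let $X$ be a definable approximate subgroup of a locally definable group. Set $U=\la X\ra^0$ and write $U/\mtf(U)=SC$ as above. Then $X$ is commensurable with the pre-image in $U$ of $YW$, for any definable $Y\subseteq S$ with $S=YZ(S)$ and any definable $W\subseteq C$ containing $C^{00}$.

If $X\subseteq\GL_n(R)$, then $Z(S)$ is finite and $X$ has a Lie model.
\end{cor}

We can also say for which definable groups the question of \cite{BEP} has a positive answer.

\begin{cor}\label{cor:definable}
For a definably connected definable group $G$, the following are equivalent:
\begin{enumerate}[(i)]
\item every connected definably generated subgroup of $G$ has a generic set;
\item $G$ has finite spectrum;
\item $\mtf(G)$ is nilpotent and $G/\mtf(G)$ is definably compact.
\end{enumerate}
\end{cor}

The main step is to show that a definably generated group of matrices with finite entries has a generic set which is a product of almost straight arcs, one for each dimension. Their lengths may have different orders of magnitude. Such coordinates recall the ball-box theorem of \cite{NSW}, but there need be no exponential map here, and the arcs are found one at a time by a fixed point argument. The use of Brouwer's theorem goes back to the Yamabe-Goto theorem on arcwise connected subgroups \cite{Goto}. The passage from good coordinates to a Lie quotient by standard parts follows an idea of \cite[Prop.~7.8]{HPP1} and \cite{Mar}. Our proofs use Fact~\ref{fact:pillay} only for abelian groups.

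\medskip
Section 2 shows that a group with finite spectrum is generated by a definably compact set modulo $\mtf(U)$. Section 3 constructs the arcs. Section 4 treats the center, and includes a proof of the abelian statement needed there. The Lie quotients are built in Section 5. The results above are proved in Section 6, which ends with an example.

Throughout, we work in a $\kappa$-saturated o-minimal expansion of a real closed field $R$, where $\kappa$ is a large strong limit cardinal, and \emph{small} means of size less than $\kappa$. Unlike \cite{Con}, we do not treat structures without a field. We write $\Oo$ for the ring of finite elements of $R$ and $\st\colon\Oo\to\R$ for the standard part. By saturation, a definable set covered by a small family of definable sets is covered by finitely many of them. Type-definable subgroups are required to lie in a definable set.

\section{Torsion-free subgroups}

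A subset of a locally definable group is \emph{compatible} if it meets every definable subset in a definable set.

\begin{fact}[\cite{Ed, BaO1, EP}]\label{fact:ld}
Let $U$ be a locally definable group, with its manifold topology.
\begin{enumerate}
\item The quotient of $U$ by a compatible normal subgroup is locally definable, and the quotient map has a locally definable section.
\item $U^0$ is compatible, normal and of countable index. If $U$ is connected, it has no proper compatible subgroup of the same dimension and no proper locally definable subgroup of countable index. In particular, it is generated by any generic set.
\item If some definable curve has no limit in $U$, then $U$ has a one-dimensional torsion-free definable subgroup \cite[Theorem 5.2]{Ed}. Otherwise, the closure of every definable subset is definably compact.
\end{enumerate}
\end{fact}

\begin{rem}\label{rem:generic}
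If $W$ is generic in $U$ and $H$ is a compatible subgroup, then $W\inv W\cap H$ is generic in $H$. Generic sets also pass to locally definable homomorphic images, and they lift along surjective locally definable homomorphisms with definable kernel.
\end{rem}

The Lie theory of \cite[\S2]{PPS1} is local, so it applies to locally definable groups.

\begin{fact}\label{fact:lie}
Let $U$ be a locally definable group with Lie algebra $\fk u$.
\begin{enumerate}
\item If $\rho\colon U\to\GL(V)$ is a locally definable homomorphism and $H\le\GL(V)$ is definable, then $\rho\inv(H)$ is a compatible subgroup with Lie algebra $d\rho\inv(\Lie H)$.
\item Suppose $U$ is connected. Then $\ker\Ad=Z(U)$, and the $\Ad$-invariant subspaces of $\fk u$ are its ideals. If $\fk b\subseteq\fk a$ are ideals with $[\fk u,\fk a]\subseteq\fk b$, then $U$ acts trivially on $\fk a/\fk b$.
\end{enumerate}
\end{fact}

Indeed, (1) is the constant rank theorem for the equivariant map $U\to\GL(V)/H$. The statements on ideals follow from (1) and Fact~\ref{fact:ld}(2). If $\Ad(g)=1$, the map $x\mapsto gxg\inv x\inv$ has zero derivative, so $g$ is central.

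\begin{fact}[\cite{PS}, {\cite[\S2]{CP1}}]\label{fact:tf}
Torsion-free definable groups are solvable and definably connected, and are closed under definable quotients and extensions. They have no proper type-definable subgroup of small index, and only the trivial one is definably compact.
\end{fact}

Hence a normal definable torsion-free subgroup of $U$ of maximal dimension contains all the others. This is $\mtf(U)$, and $\mtf(U/\mtf(U))$ is trivial.

\begin{lem}\label{lem:nilpotent}
If a nilpotent normal subgroup $Q$ of $U$ contains a non-trivial definable torsion-free subgroup $T$, then $\mtf(U)\ne1$.
\end{lem}

\begin{proof}
Let $j$ be least such that $T$ lies in the term $Z_j$ of the upper central series of $Q$. For $q\in Q$ and $i\ge2$, commutation with $q$ induces a homomorphism $Z_i/Z_{i-1}\to Z_{i-1}/Z_{i-2}$, and these homomorphisms have no common kernel. So for suitable $q_1,\dots,q_{j-1}$, the map $t\mapsto[t,q_1,\dots,q_{j-1}]$ is a non-trivial definable homomorphism $T\to Z(Q)$. Its image is torsion-free. A definable torsion-free subgroup of $Z(Q)$ of maximal dimension contains all the others, so it is non-trivial and normal in $U$.
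\end{proof}

\begin{lem}\label{lem:unipotent}
Let $\rho\colon U\to\GL(V)$ be a locally definable homomorphism such that every $\rho(g)$ has finite eigenvalues. There is a nilpotent associative subalgebra $\fk i\subseteq\End(V)$, normalized by $\rho(U)$, such that $\rho(T)\subseteq 1+\fk i$ for every definable torsion-free $T\le U$.
\end{lem}

\begin{proof}
Let $A$ be the $\Oo$-span of $\rho(U)$, a ring whose elements have finite trace. The set $\fk i=\{a: Ra\subseteq A\}$ is an $R$-subspace and a two-sided ideal of $A$. Its elements have trace zero and it is closed under products, so it is nilpotent.

Every element of $T$ lies in the center of its centralizer in $T$, so we may assume $T$ is abelian. Triangularize $\rho(T)$ over $R(i)$, and let $\chi$ be a diagonal entry. The definable subgroup $|\chi|(T)$ of $R_{>0}$ consists of finite elements, so it is trivial. Then $\chi(T)$ is a torsion-free definable subgroup of the circle, and is trivial too. Thus $\rho(T)$ is unipotent.

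Now $\log\rho(T)$ is a definable additive subgroup of $\End(V)$, hence an $R$-subspace. It lies in $A$, because $\log$ is a rational polynomial on unipotent matrices. So it lies in $\fk i$.
\end{proof}

\begin{prop}\label{prop:reduction}
Let $U$ be connected and definably generated, with finite spectrum. Then $\mtf(U)$ is nilpotent and $U/\mtf(U)$ is generated by a definably compact set.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:unipotent} to $\Ad$. The normal subgroup $\Ad\inv(1+\fk i)$ is a central extension of a unipotent group, so it is nilpotent, and it contains every definable torsion-free subgroup. This gives the first claim.

Finite spectrum passes to quotients, so for the second claim we may assume $\mtf(U)=1$. By Lemma~\ref{lem:nilpotent}, $U$ has no non-trivial definable torsion-free subgroup, and Fact~\ref{fact:ld}(3) applies.
\end{proof}

\section{Groups of finite matrices}

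\begin{fact}[{\cite[\S3]{Pro}}]\label{fact:procesi}
For each $n$ there is $m$ with the following property. In characteristic $0$, any product of $n\times n$ matrices is a linear combination of products of at most $m$ of them, and the coefficients are rational polynomials in traces of products of these matrices.
\end{fact}

\begin{lem}\label{lem:lattice}
Let $\Gamma\le\GL_n(R)$ be generated by a symmetric definable set $X\ni1$ that is bounded in $M_n(R)$. If all eigenvalues of elements of $\Gamma$ are finite, then $\Gamma$ is conjugate to a subgroup of $\GL_n(\Oo)$.
\end{lem}

\begin{proof}
Let $e_1,\dots,e_n$ be the standard basis. By Fact~\ref{fact:procesi}, the $\Gamma$-invariant $\Oo$-module spanned by the orbits $\Gamma e_i$ is spanned by the bounded definable set $B=\bigcup_iX^me_i$. Choose $n$ vectors of $B$ whose determinant, in absolute value, exceeds half the supremum of all such determinants. By Cramer's rule they form an $\Oo$-basis of the module.
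\end{proof}

For the rest of this section, $\Gamma\le\GL_n(\Oo)$ is generated by a symmetric definable set $X\ni1$. We use the Euclidean inner product on $M_n(R)$, whose norm is submultiplicative. For $\delta\ge0$, set
\[
\Gamma_\delta=\{g\in\Gamma:\|g-1\|\in\delta\Oo\}.
\]
This is a normal subgroup and a countable union of definable sets. We have $\Gamma_0=1$ and $\Gamma_1=\Gamma$.

Fix a small rational $\eps>0$. An \emph{arc} with \emph{direction} $v$, where $\|v\|=1$, is a definable $C^1$ map $\alpha\colon[-\ell,\ell]\to\Gamma$ with $0<\ell\le\eps$, $\alpha(0)=1$ and $\|\alpha'(t)-v\|\le\eps$ for all $t$. A \emph{box} of dimension $k$ is a map
\[
\varphi\colon Q=\prod_{i=1}^k[-\ell_i,\ell_i]\to\Gamma,\qquad \varphi(t)=\alpha_k(t_k)\cdots\alpha_1(t_1),
\]
where the $\alpha_i$ are arcs with orthonormal directions $v_1,\dots,v_k$. Note that $k\le n^2$.

Both $\|\varphi-1\|$ and $\|\partial_i\varphi-v_i\|$ are at most $\eps$ times a constant depending only on $n$. By the mean value theorem, we can therefore choose $\eps=\eps(n)$ so that every box satisfies
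\begin{equation}\label{eq:box}
\Big\|\varphi(t)\varphi(t+u)\inv-1+\sum_i u_iv_i\Big\|\le\frac{|u|}{10}\qquad(t,\ t+u\in Q),
\end{equation}
where $|u|$ is the Euclidean norm. In particular, a box is bi-Lipschitz with finite constants.

\begin{lem}\label{lem:arc}
Let $E\subseteq M_n(R)$ be a subspace. Let $T\subseteq\Gamma\cap(1+E)$ be a definably connected set of diameter $\delta>0$, contained in the ball of radius $\eps/10$ about $1$. Then there is an arc with direction in $E$ and with $\delta\in\ell\Oo$.
\end{lem}

\begin{proof}
Join two points of $T$ at distance at least $\delta/2$ by a definable path in $T$. By o-minimality the path splits into finitely many pieces, each of which is constant or is $C^1$ with unit tangent varying by at most $\eps/10$. The endpoints of some piece $\beta$ are at distance at least $c\delta$, for a rational $c>0$.

Let $v\in E$ be one of its unit tangents, and parametrize $\beta$ by $\la\beta,v\ra$. Then $\|\beta'-v\|\le\eps/5$, and the parameter interval has length at least $c\delta/2$. If $t_0$ is its midpoint, take $\alpha(t)=\beta(t_0+t)\beta(t_0)\inv$ and $\ell=c\delta/8$.
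\end{proof}

\begin{prop}\label{prop:box}
There is a box $\varphi\colon Q\to\Gamma$ of dimension $\dim\Gamma$ whose image is generic in $\Gamma$.
\end{prop}

\begin{proof}
Consider the following statement.
\begin{itemize}
\item[$(*_k)$] There are a box $\varphi\colon Q\to\Gamma$ of dimension $k$, an element $0<\delta\le1$ with $\delta\in\ell_i\Oo$ for all $i$, a rational $0<\theta<1$, and a countable $\Lambda\subseteq\Gamma$, such that $\Gamma=\Lambda\,\Gamma_\delta\,\varphi(\theta Q)$.
\end{itemize}
Statement $(*_0)$ holds with $\delta=1$. We show that if $(*_k)$ holds, then either $\varphi(Q)$ is generic or $(*_{k+1})$ holds. Since $k\le n^2$, this produces a box with generic image. Its dimension is $\dim\Gamma$ because boxes are injective.

Assume $(*_k)$. Take a rational $\theta'$ with $\theta<\theta'<1$ and set $W=\varphi(\theta'Q)$. Choose a positive rational multiple $r$ of $\delta$ with $r\le\delta$, $r\le\eps/10$ and $r\le(\theta'-\theta)\ell_i$ for all $i$. By saturation,
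\[
WX\subseteq F\,D\,\varphi(\theta Q)
\]
for a finite $F\subseteq\Gamma$ and a definable $D\subseteq\Gamma_\delta$. The diameter of $D$ is a finite multiple of $\delta$. So $D$ splits into finitely many pieces whose diameter is as small a rational multiple of $\delta$ as we like. Translating the pieces to $1$ and enlarging $F$, we may assume $\|z-1\|\le r/10$ for all $z\in D$.

Let $p\colon M_n(R)\to R^k$ be the map $a\mapsto(\la a,v_i\ra)_i$. Take $g=z\varphi(t)$ with $z\in D$ and $t\in\theta Q$. For $|u|\le r$ we have $t+u\in\theta'Q$, and \eqref{eq:box} gives
\[
g\varphi(t+u)\inv-1=-\sum_iu_iv_i+e(u),\qquad\|e(u)\|\le r/4 .
\]
By the o-minimal Brouwer theorem \cite{BeO1}, the map $u\mapsto p(e(u))$ has a fixed point $u$ in the ball of radius $r$, and $|u|\le r/4$. For this $u$, the element $g\varphi(t+u)\inv$ belongs to the definable set
\[
T=\{\tau\in DWW\inv:\ p(\tau-1)=0,\ \|\tau-1\|\le r/2\}.
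\]
Hence $WX\subseteq FTW$.

Let $\delta'\le\delta$ be the largest diameter of the finitely many definably connected components of $T$. Each component lies in one coset of $\Gamma_{\delta'}$, so $WX\subseteq F'\Gamma_{\delta'}W$ for a finite $F'$. As $\Gamma_{\delta'}$ is normal, induction gives $WX^m\subseteq (F')^m\Gamma_{\delta'}W$ for all $m$. Therefore
\[
\Gamma=\la F'\ra\,\Gamma_{\delta'}\,W .
\]
If $\delta'=0$, then $W$ is generic. Otherwise Lemma~\ref{lem:arc} gives an arc $\alpha_{k+1}$ with direction in $\ker p$ and with $\delta'\in\ell_{k+1}\Oo$. Adding it to $\varphi$, we obtain $(*_{k+1})$ with $\delta'$ and $\theta'$.
\end{proof}

\section{Central extensions}

The adjoint representation does not see the center, which needs a different argument. We use the necklace-splitting idea of Hobby and Rice \cite{HR}, in the form given by Alon and West \cite{AW}. The relevance of convexity to generic sets was pointed out in \cite{BEM}.

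\begin{fact}[Borsuk-Ulam]\label{fact:BU}
Let $q\ge3$. A definable continuous map from the $q$-sphere over $R$ to $R^q$ identifies a pair of antipodal points.
\end{fact}

Otherwise there would be an odd definable map $\mathbb S^q\to\mathbb S^{q-1}$. The induced map of projective spaces is definably homotopic to a semialgebraic one \cite{BaO2}. This lifts to an odd semialgebraic map, contradicting the real theorem by Tarski's principle.

Let $A$ be an abelian locally definable group generated by a definably connected symmetric set $X\ni0$. Write $|x|$ for word length with respect to $X$, and set $q=2\dim A+2$.

\begin{lem}\label{lem:necklace}
\begin{enumerate}
\item Every $x\in A$ equals $2y$ for some $y$ with $|y|\le|x|/2+4q$.
\item Given $x_0,\dots,x_q\in X$ and $n\ge1$, there are integers $k_i$ with $\max|k_i|=n$ and $|\sum k_ix_i|\le4q$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $y_1,\dots,y_m\in X$, and choose definable paths $\gamma_i\colon[0,1]\to X$ from $0$ to $y_i$. Define $\gamma\colon[0,m]\to A$ by $\gamma(i-1+s)=y_1+\dots+y_{i-1}+\gamma_i(s)$. For $u=(u_0,\dots,u_q)$ with $\sum|u_j|=m$, set $t_{-1}=0$ and $t_j=|u_0|+\dots+|u_j|$, and let
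\[
f(u)=\sum_{u_j>0}\big(\gamma(t_j)-\gamma(t_{j-1})\big),\qquad l(u)=\sum_{u_j>0}u_j .
\]
These maps are definable and continuous on a $q$-sphere. The image of $f$ is definably compact of dimension at most $\dim A$. By triangulation and general position it embeds definably in $R^{q-1}$ (see \cite[Ch.~8 and 10]{vdD}). So Fact~\ref{fact:BU} gives $u$ with $f(u)=f(-u)$ and $l(u)=l(-u)=m/2$.

The points $t_0,\dots,t_{q-1}$ cut at most $q$ of the intervals $[i-1,i]$, into at most $2q$ pieces. The increment of $\gamma$ on each piece has length at most $2$. Let $I_+$ and $I_-$ index the uncut intervals that receive a positive and a negative sign, respectively. Then $|I_\pm|\le m/2$ and
\[
f(\pm u)=\sum_{i\in I_\pm}y_i+e_\pm,\qquad|e_+|+|e_-|\le4q .
\]

For (1), write $x=\sum y_i$ with $m=|x|$. Then $x=f(u)+f(-u)=2f(u)$.

For (2), let the $y_i$ list $n$ copies of $x_0$, then $n$ copies of $x_1$, and so on. One of the $q+1$ blocks has no cut in its interior, so it lies in $I_+$ or in $I_-$. Now use $f(u)-f(-u)=0$.
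\end{proof}

\begin{lem}\label{lem:abelian}
The group $A$ has a generic set.
\end{lem}

\begin{proof}
For a subgroup $\Lambda$, let $|x|_\Lambda$ be the word length in $A/\Lambda$. Call $x$ \emph{negligible modulo $\Lambda$} if $\inf_{k\ge1}|kx|_\Lambda/k=0$. By subadditivity, this infimum is a limit.

We claim that all elements of $X$ are negligible modulo some finitely generated $\Lambda$. If not, choose $x_0,\dots,x_q\in X$ such that no $x_i$ is negligible modulo $\Lambda_i=\la x_0,\dots,x_{i-1}\ra$. Let $k_i(n)$ be given by Lemma~\ref{lem:necklace}(2), and let $i$ be the largest index for which $k_i(n)$ is unbounded. Then $|k_i(n)x_i|_{\Lambda_i}$ is bounded, a contradiction.

Fix such a $\Lambda$. The sets $\{x\in X:|2^jx|_\Lambda\le2^{j-1}\}$ increase with $j$ and cover $X$, and each is a countable union of definable sets. By saturation there is $n=2^j$ with $|nx|_\Lambda\le n/2$ for all $x\in X$.

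Now let $x\in A$ and $m=|x|_\Lambda$. Iterating Lemma~\ref{lem:necklace}(1), we get $x\equiv ny$ modulo $\Lambda$, with $|y|\le m/n+8q$. Thus $m\le|y|\,n/2\le m/2+4qn$, that is, $m\le8qn$. So the ball of radius $8qn$ is generic.
\end{proof}

\begin{prop}\label{prop:generic}
A connected definably generated group $U$ with finite spectrum has a generic set.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:reduction} and Remark~\ref{rem:generic}, we may assume $U$ is generated by a symmetric definably compact set $X\ni1$. By Lemma~\ref{lem:lattice} and Proposition~\ref{prop:box}, the group $\Ad(U)=U/Z(U)$ has a generic set. Lift it to a definable set $W\ni1$.

By saturation, $WX\subseteq FWE$ for a finite $F$ and a definable $E\subseteq Z(U)$. Hence $U=\la F\ra W\la E\ra$. Translate the finitely many definably connected components of $E$ to $1$, and let $A$ be the central subgroup they generate. Then $\la E\ra$ is covered by countably many central translates of $A$. By Lemma~\ref{lem:abelian}, $A$ has a generic set $B$, and $WB$ is generic in $U$.
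\end{proof}

\section{Lie quotients}

Suppose $U^{00}$ exists, and let $\pi\colon U\to U/U^{00}$ be the projection. With the logic topology, $U/U^{00}$ is a locally compact, $\sigma$-compact group. Definable sets have compact images, and compact sets have type-definable pre-images (\cite[\S7]{HPP1}, \cite[\S3]{EP}). For a compatible set $Y$, put $\partial Y=\pi(Y)\cap\pi(U\setminus Y)$.

Say that $U$ has property (P) if $U^{00}$ exists and is torsion-free, $U/U^{00}$ is a Lie group of dimension $\dim U$, and $\partial Y$ is Haar null for every definable $Y$. The last condition then holds for every compatible $Y$.

A \emph{cube} is a product of closed intervals with rational endpoints and equal positive length. For $x\in\Oo^k$, let $\mu(x)$ be the set of points infinitesimally close to $x$.

\begin{fact}[\cite{BeO2}, {\cite[\S10]{HPP1}}]\label{fact:cube}
If $J$ is a cube and $Y\subseteq J$ is definable, then $\st(Y)\cap\st(J\setminus Y)$ is Lebesgue null. In particular, if finitely many definable sets cover $J$, one of them contains a cube.
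\end{fact}

\begin{lem}\label{lem:smooth}
Let $f\colon J\to\Oo^l$ be a definable map on a cube in $R^k$. On some smaller cube $J'$, the map $f$ is $C^2$ with finite derivatives of order at most $2$.

If moreover $k=l$, the point $\st(x)$ is interior to $\st(J')$, and $\det Df(x)$ is not infinitesimal, then $f(\mu(x))=\mu(f(x))$.
\end{lem}

\begin{proof}
We may take $l=1$ in the first claim. By cell decomposition and Fact~\ref{fact:cube}, we may assume $f$ is $C^2$. For infinite $b$, the set $\{|\partial_if|>b\}$ contains no cube, by the mean value theorem. So $\{|\partial_if|\le b\}$ contains a cube for every infinite $b$, and by saturation also for some $b\in\N$. Shrink the cube in this way for each first derivative, and then for each second derivative.

For the second claim, $Df(x)\in\GL_k(\Oo)$. Given $z\in\mu(f(x))$, Taylor's formula shows that $u\mapsto u-Df(x)\inv(f(x+u)-z)$ preserves a ball of infinitesimal radius about $0$. A fixed point solves $f(x+u)=z$.
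\end{proof}

\begin{lem}\label{lem:coset}
Let $A,B$ be non-empty subsets of a group such that $aB=Ab$ for all $a\in A$ and $b\in B$. Then $K=a\inv A=Bb\inv$ is a subgroup, and it does not depend on $a$ or $b$.
\end{lem}

\begin{proof}
Independence is clear, and $1\in K$. If $k\in K$, then $ak\in A$, so $k\inv K=(ak)\inv A=K$.
\end{proof}

\begin{prop}\label{prop:linear}
Every definably generated subgroup $\Gamma$ of $\GL_n(\Oo)$ has property (P).
\end{prop}

\begin{proof}
Let $\varphi$ be given by Proposition~\ref{prop:box} and let $d=\dim\Gamma$. Set $I=[-1,1]^d$ and $\psi(x)=\varphi(\ell_1x_1,\dots,\ell_dx_d)$. Fix a countable $\Lambda$ with $\Gamma=\Lambda\psi(I)$.

For $g,h\in\Gamma$, the partial map $t\mapsto\varphi\inv(g\varphi(t)h)$ is bi-Lipschitz with finite constants. So its Jacobian determinant is a unit of $\Oo$ wherever it exists. The partial map
\begin{equation}\label{eq:transition}
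x\mapsto\psi\inv(g\psi(x)h)
\end{equation}
is conjugate to it by a diagonal matrix. Hence its Jacobian determinant is a unit of $\Oo$ as well.

\smallskip
\emph{A subgroup.} Finitely many sets $h\psi(I)$ cover $\psi(I)^2$. By Fact~\ref{fact:cube} and Lemma~\ref{lem:smooth}, there are $h\in\Lambda$ and a cube $J_1\times J_2\subseteq I\times I$ on which
\[
m(x,y)=\psi\inv\big(h\inv\psi(x)\psi(y)\big)
\]
is defined and $C^2$, with finite derivatives. Let $O_i\subseteq\R^d$ be the interior of $\st(J_i)$. Take $x,y$ with $\st(x)\in O_1$ and $\st(y)\in O_2$, and put $A_x=\psi(\mu(x))$ and $B_y=\psi(\mu(y))$. With one variable fixed, $m$ has the form \eqref{eq:transition}. So Lemma~\ref{lem:smooth} gives
\[
aB_y=h\psi\big(\mu(m(x,y))\big)=A_xb\qqu\text{for all }a\in A_x,\ b\in B_y.
\]
By Lemma~\ref{lem:coset}, $K=a\inv A_x=B_yb\inv$ is a type-definable subgroup. The first expression does not involve $y$ and the second does not involve $x$, so $K$ depends on neither. It is torsion-free, since its elements are infinitesimally close to $1$.

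\smallskip
\emph{It is $\Gamma^{00}$.} Let $g\in\Gamma$. On a cube inside $J_2$, the map $y\mapsto\psi\inv(h'^{-1}g\psi(y))$ is defined for some $h'\in\Lambda$ and satisfies the hypotheses of Lemma~\ref{lem:smooth}. So there are a rational point $y\in O_2$ and a point $z\in I$ with $gB_y=h'\psi(\mu(z))$. This says that
\[
gK=h'\psi(\mu(z))\psi(y)\inv .
\]
There are at most continuum many such sets, so $K$ has small index.

Let $K'$ be any type-definable subgroup of small index, and let $Y\supseteq K'$ be definable. Choose a definable $Y_0\supseteq K'$ with $Y_0\inv Y_0\subseteq Y$. Finitely many translates of $Y_0$ cover $\psi(J_1)$. By Fact~\ref{fact:cube}, one of them contains some $A_x$. Hence $K\subseteq Y_0\inv Y_0\subseteq Y$. It follows that $K\subseteq K'$. Thus $K=\Gamma^{00}$, and in particular $K$ is normal.

\smallskip
\emph{The quotient.} The map $\st(x)\mapsto A_x$ from $O_1$ to $\Gamma/K$ is injective. It is continuous, because type-definable sets have closed standard parts. It is open, because the $x$ with $\st(x)$ in a given open set form a countable union of definable sets. So it is a chart.

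The standard part $\bar m$ of $m$ is $C^1$, with invertible derivative in each variable. Fix $(a_0,b_0)\in O_1\times O_2$. In the chart, the product $c=aa_0\inv a'$ is determined near $a_0$ by
\[
\bar m(a_0,b)=\bar m(a',b_0),\qquad\bar m(c,b_0)=\bar m(a,b).
\]
By the implicit function theorem it is a $C^1$ function of $(a,a')$. So $\Gamma/K$ is a Lie group of dimension $d$, and Haar measure has a continuous density in this chart. By Fact~\ref{fact:cube}, $\partial Y$ is null in the chart for every definable $Y$. Countably many translates of the chart cover $\Gamma/K$, so $\partial Y$ is null.
\end{proof}

\begin{fact}[{\cite[\S3]{EP}}]\label{fact:EP}
Let $A$ be a connected abelian group that is generated by a definably compact set and has a generic set. Then $A^{00}$ exists and is torsion-free, and $A/A^{00}$ is a Lie group of dimension $\dim A$. There is a locally definable homomorphism from $A$ onto a definably compact group $G$ of the same dimension.
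\end{fact}

Such an $A$ has property (P). Indeed, the kernel of $A\to G$ meets each definable set in a finite set, and so it meets $A^{00}$ trivially. Thus $A^{00}$ maps isomorphically onto $G^{00}$, and $A/A^{00}\to G/G^{00}$ is a covering. Compact domination is a local property, and it holds for $G$ by \cite[\S8]{HP}.

\begin{prop}\label{prop:extension}
Let $Z$ be a compatible central subgroup of $U$ with property (P). Suppose $U/Z$ is locally definably isomorphic to a definably generated $\Gamma\le\GL_n(\Oo)$. Then $U$ has property (P).
\end{prop}

\begin{proof}
We begin with an observation. Let $f\colon V\to V'$ be a locally definable map, where $V$ has (P) and $V'/V'^{00}$ is a Lie group. Then $f$ is constant modulo $V'^{00}$ on almost every coset of $V^{00}$. For countably many definable subsets of $V'$ separate the cosets of $V'^{00}$, and each has a pre-image with null boundary.

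\smallskip
\emph{The quotient.} Let $s\colon\Gamma\to U$ be a locally definable section, and set $c(a,b)=s(ab)\inv s(a)s(b)\in Z$. By Proposition~\ref{prop:linear}, the group $\Gamma\times\Gamma$ has (P). So there are cosets $A,B$ of $\Gamma^{00}$ and an element $c_0\in Z$ with $c(A\times B)\subseteq c_0Z^{00}$. Put $\hat A=s(A)Z^{00}$ and $\hat B=s(B)Z^{00}$. For all $\hat a\in\hat A$ and $\hat b\in\hat B$,
\[
\hat a\hat B=s(AB)\,c_0Z^{00}=\hat A\hat b .
\]
By Lemma~\ref{lem:coset}, $K=\hat a\inv\hat A$ is a type-definable subgroup. It maps onto $\Gamma^{00}$ and meets $Z$ in $Z^{00}$. Hence it is torsion-free and has small index.

A type-definable subgroup of small index in $K$ also contains $Z^{00}$ and maps onto $\Gamma^{00}$, so it equals $K$. Thus $K=U^{00}$, and there is an exact sequence of locally compact, $\sigma$-compact groups
\[
1\longrightarrow Z/Z^{00}\longrightarrow U/U^{00}\longrightarrow\Gamma/\Gamma^{00}\longrightarrow1 .
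\]
Therefore $U/U^{00}$ is a Lie group of dimension $\dim Z+\dim\Gamma=\dim U$.

\smallskip
\emph{Domination.} Let $Y\subseteq U$ be definable, with image $\bar Y$ in $\Gamma$. For $a\in\bar Y$, put $Y_a=\{z\in Z:s(a)z\in Y\}$. Write $\pi_Z$ for the projection $Z\to Z/Z^{00}$, and fix a real $\eta>0$. Since $Z$ has (P), for each $a$ there are a compact set $O^-$ and an open set $O^+$ in $Z/Z^{00}$ such that
\[
\pi_Z\inv(O^-)\subseteq Y_a\subseteq\pi_Z\inv(O^+)
\]
and $O^+\setminus O^-$ has measure less than $\eta$. For a fixed pair $(O^-,O^+)$, the displayed condition on $a$ is a small disjunction of definable conditions. By saturation, $\bar Y$ splits into finitely many definable pieces, on each of which a single pair works.

Almost every coset $A$ of $\Gamma^{00}$ either misses $\bar Y$ or lies in one piece. By the observation, $s$ is also constant modulo $U^{00}$ on almost every $A$. The cosets of $U^{00}$ above such an $A$ are the sets $s(A)zZ^{00}$ with $z\in Z$. One of them can belong to $\partial Y$ only if $A\subseteq\bar Y$ and $\pi_Z(z)\in O^+\setminus O^-$.

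Integrating along the fibers, we see that the measure of $\partial Y$ is at most $\eta$ times the measure of the compact image of $\bar Y$. As $\eta$ is arbitrary, $\partial Y$ is null.
\end{proof}

\section{A Jordan-Chevalley decomposition}

For $g\in U$, let $\fk u_g^+\subseteq\fk u$ be the sum of the generalized eigenspaces of $\Ad(g)$ for the eigenvalues of infinite modulus. It is defined over $R$. Eigenvalues multiply under the bracket, so $\fk u_g^+$ is a subalgebra and $\ad\fk u_g^+$ consists of nilpotent endomorphisms. If $U$ is connected, it acts trivially on the center of $\fk u$, so $\ad$ is injective on $\fk u_g^+$.

The next lemma generalizes Example~\ref{ex:affine}.

\begin{lem}\label{lem:expand}
If $U$ has a generic set, then the unipotent group $P=\exp(\ad\fk u_g^+)$ is contained in $\Ad(U)$, for every $g\in U$.
\end{lem}

\begin{proof}
Let $B$ be the image of $\Ad\inv(P)$ in the vector group $V=P/[P,P]$. A subgroup of a nilpotent group that maps onto the abelianization is the whole group. So it suffices to show $B=V$.

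By Fact~\ref{fact:lie}(1), $B$ is an open subgroup of $V$. By Remark~\ref{rem:generic}, it has a generic set $W$. Conjugation by $g$ preserves $B$ and acts linearly on $V$, and all its eigenvalues are infinite. Choose a basis in which the matrix of $g\inv$ has infinitesimal entries, and use the sup norm in this basis. Then there is an infinite $b$ such that the image under $g$ of the ball of radius $r$ about $0$ contains the ball of radius $br$, for all $r>0$.

Suppose $B\ne V$. Since $W-W\subseteq B$, the radii of the balls contained in $W$ have a supremum $r\in R$. We have $r>0$ because $W$ has full dimension. Now $B$ contains the ball of radius $r/2$ about $0$, and hence the ball of radius $br/2$. The latter is covered by finitely many translates of $W$. By Fact~\ref{fact:cube}, after rescaling, $W$ contains a ball of radius $cbr$ for some rational $c>0$. This exceeds $r$, a contradiction.
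\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{theo:compact}}]
$(iii)\Rightarrow(i)$. Any definable set containing $U^{00}$ is generic.

$(i)\Rightarrow(ii)$. If $\fk u_g^+\ne0$, then $\Ad(U)$ contains an unbounded definable set, by Lemma~\ref{lem:expand}. By saturation this set lies in the image of a definably compact subset of $U$, which is impossible.

$(ii)\Rightarrow(iii)$. By Proposition~\ref{prop:generic}, $U$ has a generic set, and hence so does $Z(U)^0$. Its closure is a definably compact generating set of $Z(U)^0$. By Fact~\ref{fact:EP} and the remark after it, $Z(U)^0$ has (P). So does $Z(U)$, in which it is open of countable index. By Lemma~\ref{lem:lattice} and Proposition~\ref{prop:extension}, $U$ has (P).

Finally, the identity component of $U/U^{00}$ pulls back to a compatible subgroup of countable index in $U$. So $U/U^{00}$ is connected.
\end{proof}

\begin{fact}[\cite{PPS1}, {\cite[\S6]{PPS2}}]\label{fact:simple}
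If $\fk s$ is a simple Lie algebra over $R$, then $\Aut(\fk s)^0$ is definably simple. A definably simple group that is not definably compact is simple as an abstract group.
\end{fact}

\begin{proof}[\textbf{Proof of Theorem~\ref{theo:decomposition}}]
By Remark~\ref{rem:generic}, we may assume $\mtf(U)=1$.

Suppose $U=SC$ as in the statement. By Proposition~\ref{prop:generic}, $C$ has a generic set $W$. Choose a definable $Y\subseteq S$ with $S=YZ(S)$. Since $Z(S)$ is countable and $C$ commutes with $Y$, the set $YW$ is generic in $U$.

Conversely, suppose $U$ has a generic set. Let $\fk r$ and $\fk n$ be the radical and the nilradical of $\fk u$.

\smallskip
\emph{Step 1. All eigenvalues of $U$ on $\fk r$ are finite.}
Otherwise there is a non-zero $v\in\fk r\cap\fk u_g^+$ for some $g$. As $U$ acts trivially on $\fk r/[\fk u,\fk r]$, we have $v\in[\fk u,\fk r]\subseteq\fk n$. So the line $\exp(R\ad v)$ lies in $\exp(\ad\fk n)$, and it lies in $\Ad(U)$ by Lemma~\ref{lem:expand}.

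The group $Q=\Ad\inv(\exp\ad\fk n)$ is compatible, normal and nilpotent. A definable lift of the line is a curve in $Q$ without a limit. By Fact~\ref{fact:ld}(3) and Lemma~\ref{lem:nilpotent}, $\mtf(U)\ne1$, a contradiction.

\smallskip
\emph{Step 2. The span $\fk d$ of all the $\fk u_g^+$ is a semisimple ideal.}
It is $\Ad$-invariant, hence an ideal. By Step 1, Lemma~\ref{lem:unipotent} applies to the action of $\Ad(U)$ on $\fk r$. Together with Lemma~\ref{lem:expand}, it shows that $\fk d$ acts on $\fk r$ through a nilpotent associative algebra.

Let $\fk l$ be a Levi subalgebra of $\fk u$, and set $\fk s=\fk l\cap(\fk d+\fk r)$. This is an ideal of $\fk l$, so it is perfect. As $\fk r$ is solvable, it follows that $\fk s\subseteq\fk d$. Being perfect and acting nilpotently on $\fk r$, the algebra $\fk s$ centralizes $\fk r$. So $\fk s$ is a semisimple ideal of $\fk u$, and
\[
\fk u=\fk s\oplus\fk c,
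\]
where $\fk c$ is its centralizer. The eigenvalues of $U$ on $\fk c$ are those on $\fk r$ together with those on $\fk u/(\fk r+\fk d)$. All of them are finite. Hence $\fk d=\fk s$.

\smallskip
\emph{Step 3. $\Ad(U)$ contains $\Sigma=\Aut(\fk s)^0$, acting trivially on $\fk c$.}
Let $\fk s_1$ be a simple ideal of $\fk s$. By Step 2, some $g$ has an infinite eigenvalue on $\fk s_1$. The moduli of the eigenvalues of $\Ad(g)$ grade $\fk s_1$ by the ordered group $R^\times/\Oo^\times$. Finitely many degrees occur, so some homomorphism from the group they generate to $\Z$ preserves their signs. The resulting $\Z$-grading defines a cocharacter over $R$ of the connected algebraic group $\mathbf G$ with $\Sigma_1=\Aut(\fk s_1)^0=\mathbf G(R)^0$.

This cocharacter determines opposite parabolic subgroups with a common Levi subgroup $\mathbf M$. The $R$-points of their unipotent radicals are
\[
P^\pm=\exp\ad(\fk s_1\cap\fk u^+_{g^{\pm1}}),
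\]
and they lie in $\Ad(U)$ by Lemma~\ref{lem:expand}.

We now argue as in \cite[\S6]{BT}. The big cell $P^-\mathbf M(R)P^+$ is the set of $R$-points of a dense open subvariety \cite[14.21]{Borel}, so it generates $\mathbf G(R)$. It normalizes $\la P^+,P^-\ra$, which is therefore a non-trivial normal subgroup of $\Sigma_1$. The group $\Sigma_1$ contains $P^+$, so it is not definably compact. By Fact~\ref{fact:simple}, $\Sigma_1=\la P^+,P^-\ra\subseteq\Ad(U)$. The same holds for every simple ideal of $\fk s$.

\smallskip
\emph{Step 4. The factor $S$.}
As $U$ is connected, $\Ad(U)\subseteq\Sigma\times\GL(\fk c)$. Put $\hat S=\Ad\inv(\Sigma)$ and $S=[\hat S,\hat S]$. Since $\Sigma$ is perfect and centerless, we have $\hat S=SZ(U)$, the group $S$ is perfect, $Z(S)=S\cap Z(U)$, and $S/Z(S)=\Sigma$. The group $S$ is generated by the commutators of a definable lift of $\Sigma$. It is connected, because $S=S^0Z(S)$ and $S$ is perfect.

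Let $\omega$ be the $\fk c$-component of the left Maurer-Cartan form. Since $\hat S$ acts trivially on $\fk c$, we have $\omega((xy)')=\omega(x')+\omega(y')$ for $C^1$ curves $x,y$ in $\hat S$. By definable choice, a definable curve in $S$ is piecewise a product of commutators of such curves, so $\omega$ vanishes on it. But a curve in $Z(U)$ is tangent to $\fk c$. Therefore $Z(S)$ contains no infinite definable set. So $S$ is ind-definable semisimple without compact factors.

\smallskip
\emph{Step 5. The factor $C$.}
Let $C'$ be the kernel of $U\to\Sigma$. For $c\in C'$, the map $x\mapsto[x,c]$ is a homomorphism from the perfect group $S$ to $Z(U)$, so it is trivial. Hence $C'$ is the centralizer of $S$, and $U=SC'$. Put $C=(C')^0$. Then $SC$ has countable index in $U$, so $U=SC$.

The Lie algebra of $C$ is $\fk c$, so $C$ has finite spectrum. By Remark~\ref{rem:generic}, $C$ has a generic set and is therefore definably generated. Finally, $\mtf(C)$ is normal in $U$, hence trivial. By Proposition~\ref{prop:reduction}, $C$ is generated by a definably compact set.
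\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{theo:model}}]
By Fact~\ref{fact:tf}, every type-definable subgroup of small index contains $\mtf(U)$, so we may first factor it out. If $U^{00}$ exists, there is a generic set. We may therefore assume $U=SC$.

The group $S$ has no proper subgroup of small index. Indeed, the normal core of a subgroup of small index again has small index, so it maps onto $S/Z(S)$ by Fact~\ref{fact:simple}. It then contains $[S,S]=S$. Hence, if $U^{00}$ exists, it contains $S$, and $Z(S)$ lies in a definable set.

Conversely, suppose $Z(S)$ lies in a definable set. Then it meets only finitely many cosets of $C$ in the centralizer of $S$. So $\Lambda=S\cap C$ has finite index in $Z(S)$, and $S=Y\Lambda$ for a definable $Y\subseteq S$.

Theorem~\ref{theo:compact} provides $\pi\colon C\to C/C^{00}$. The closure $L$ of $\pi(\Lambda)$ is a compact central subgroup. Then
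\[
K=S\,\pi\inv(L)=Y\pi\inv(L)
\]
is a type-definable subgroup, and $U/K\cong(C/C^{00})/L$. Any type-definable subgroup of small index contains $S$ and $C^{00}$, and its intersection with $C$ has closed image under $\pi$. So it contains $K$. Thus $K=U^{00}$.

For the original group $U$, we obtain
\[
\dim U/U^{00}\le\dim C\le\dim U/\mtf(U)\le\dim U .
\]
Equality forces $\mtf(U)=1$ and $U=C$, so that $U$ is generated by a definably compact set. The converse is Theorem~\ref{theo:compact}.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:approx}}]
The group $U$ has a generic set by Remark~\ref{rem:generic}. As in the proof of Theorem~\ref{theo:decomposition}, $YW$ is generic in $SC$. Its pre-image and $X$ are then both generic in $\la X\ra$, so they are commensurable.

Suppose $U\le\GL_n(R)$. Set $N=\mtf(U)$, let $\tilde S$ be the pre-image of $S$ in $U$, and take a Levi decomposition $\Lie\tilde S=\Lie N\oplus\fk l$. A semisimple linear Lie algebra is algebraic, so $\fk l=\Lie L$ for a definably connected semialgebraic group $L$. By Fact~\ref{fact:lie}(1), $L$ preserves $\Lie N$ and hence normalizes $N$, and $\tilde S\le NL$.

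So $S$ is a subgroup of full dimension in the definable semisimple group $NL/N$. Then $Z(S)$ lies in the kernel of the adjoint representation of $NL/N$, which is finite. Theorem~\ref{theo:model} applies. Since $U$ is compatible and of countable index in $\la X\ra$, we have $\la X\ra^{00}=U^{00}$, and $X$ has a Lie model.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:definable}}]
$(i)\Rightarrow(ii)$. Any $g\in G$ lies in a definably compact, definably connected neighborhood of $1$. Apply Theorem~\ref{theo:compact} to the subgroup this neighborhood generates, which has the same Lie algebra as $G$.

$(ii)\Rightarrow(i)$ follows from Proposition~\ref{prop:generic}, and $(ii)\Rightarrow(iii)$ from Proposition~\ref{prop:reduction}.

$(iii)\Rightarrow(ii)$. The upper central series of $\mtf(G)$ gives a $G$-invariant flag in $\Lie G$, and $\mtf(G)$ acts trivially on its successive quotients. The action on these quotients therefore factors through a definably compact group. So the moduli of all the eigenvalues have a supremum $b\in R$. Considering $g^2$ gives $b^2\le b$, that is, $b\le1$.
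\end{proof}

The condition on $Z(S)$ in Theorem~\ref{theo:model} depends on the position of $S$ in $U$, and not only on $S$. This can be seen inside a semialgebraic group of the kind introduced by Conversano and Pillay \cite{CP1}.

\begin{ex}
Let $G=R\times\SL_2(R)$, with multiplication twisted by the definable integer-valued cocycle of the universal cover, as in \cite[Example 1.2]{Con}. For $t\ge1$, the set $U_t=t\Oo\times\SL_2(R)$ is a connected subgroup generated by the definable approximate subgroup $[-t,t]\times\SL_2(R)$, after symmetrizing. We have
\[
\mtf(U_t)=1,\qquad S=\Z\times\SL_2(R),\qquad C=t\Oo\times\{1\}.
\]
If $t$ is infinite, $Z(S)$ lies in a definable subset of $U_t$, and $U_t/U_t^{00}\cong\R$. If $t=1$, it does not, and $U_1$ has no type-definable subgroup of small index. In particular, linearity cannot be dropped from the last statement of Corollary~\ref{cor:approx}.
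\end{ex}

\begin{thebibliography}{99}

\bibitem{AW} N. Alon and D. West, The Borsuk-Ulam theorem and bisection of necklaces, Proc. Amer. Math. Soc. 98 (1986).

\bibitem{BEP} E. Baro, P. Eleftheriou and Y. Peterzil, Locally definable subgroups of semialgebraic groups, arXiv:1812.10682.

\bibitem{BaO1} E. Baro and M. Otero, Locally definable homotopy, Ann. Pure Appl. Logic 161 (2010).

\bibitem{BaO2} E. Baro and M. Otero, On o-minimal homotopy groups, Q. J. Math. 61 (2010).

\bibitem{BEM} A. Berarducci, M. Edmundo and M. Mamino, Discrete subgroups of locally definable groups, Selecta Math. 19 (2013), arXiv:1202.5649.

\bibitem{BeO1} A. Berarducci and M. Otero, Intersection theory for o-minimal manifolds, Ann. Pure Appl. Logic 107 (2001).

\bibitem{BeO2} A. Berarducci and M. Otero, An additive measure in o-minimal expansions of fields, Q. J. Math. 55 (2004).

\bibitem{BOPP} A. Berarducci, M. Otero, Y. Peterzil and A. Pillay, A descending chain condition for groups definable in o-minimal structures, Ann. Pure Appl. Logic 134 (2005).

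\bibitem{Borel} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem{BT} A. Borel and J. Tits, Homomorphismes ``abstraits'' de groupes alg\'ebriques simples, Ann. of Math. 97 (1973).

\bibitem{BGT} E. Breuillard, B. Green and T. Tao, The structure of approximate groups, Publ. Math. IH\'ES 116 (2012).

\bibitem{Con} A. Conversano, A Jordan-Chevalley decomposition beyond algebraic groups, arXiv preprint (2022), version of April 2025.

\bibitem{CP1} A. Conversano and A. Pillay, Connected components of definable groups and o-minimality I, Adv. Math. 231 (2012).

\bibitem{CP2} A. Conversano and A. Pillay, On Levi subgroups and the Levi decomposition for groups definable in o-minimal structures, Fund. Math. 222 (2013).

\bibitem{vdD} L. van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.

\bibitem{Ed} M. Edmundo, Locally definable groups in o-minimal structures, J. Algebra 301 (2006).

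\bibitem{EO} M. Edmundo and M. Otero, Definably compact abelian groups, J. Math. Log. 4 (2004).

\bibitem{EP} P. Eleftheriou and Y. Peterzil, Definable quotients of locally definable groups, Selecta Math. 18 (2012), arXiv:1103.4770.

\bibitem{Goto} M. Goto, On an arcwise connected subgroup of a Lie group, Proc. Amer. Math. Soc. 20 (1969).

\bibitem{HR} C. Hobby and J. Rice, A moment problem in $L_1$ approximation, Proc. Amer. Math. Soc. 16 (1965).

\bibitem{Hr12} E. Hrushovski, Stable group theory and approximate subgroups, J. Amer. Math. Soc. 25 (2012).

\bibitem{Hr20} E. Hrushovski, Beyond the Lascar group, arXiv:2011.12009.

\bibitem{HPP1} E. Hrushovski, Y. Peterzil and A. Pillay, Groups, measures, and the NIP, J. Amer. Math. Soc. 21 (2008).

\bibitem{HPP2} E. Hrushovski, Y. Peterzil and A. Pillay, On central extensions and definably compact groups in o-minimal structures, J. Algebra 327 (2011).

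\bibitem{HP} E. Hrushovski and A. Pillay, On NIP and invariant measures, J. Eur. Math. Soc. 13 (2011).

\bibitem{Mar} J. Ma\v{r}\'ikov\'a, The structure on the real field generated by the standard part map on an o-minimal expansion of a real closed field, Israel J. Math. 171 (2009).

\bibitem{NSW} A. Nagel, E. Stein and S. Wainger, Balls and metrics defined by vector fields I, Acta Math. 155 (1985).

\bibitem{PPS1} Y. Peterzil, A. Pillay and S. Starchenko, Definably simple groups in o-minimal structures, Trans. Amer. Math. Soc. 352 (2000).

\bibitem{PPS2} Y. Peterzil, A. Pillay and S. Starchenko, Linear groups definable in o-minimal structures, J. Algebra 247 (2002).

\bibitem{PS} Y. Peterzil and S. Starchenko, On torsion-free groups in o-minimal structures, Illinois J. Math. 49 (2005).

\bibitem{Pro} C. Procesi, The invariant theory of $n\times n$ matrices, Adv. Math. 19 (1976).

\end{thebibliography}

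\end{document}
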